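\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\def\Ga{\Gamma}
\def\de{\delta}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\si{\sigma}
\def\lam{\lambda}
\def\ph{\varphi}
\def\V{\mathcal{V}}
\def\kb{\bar k}
\def\E{\mathbb{E}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Completely regular codes]{The minimum distance of completely regular
codes in Johnson and Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Completely regular codes, apart from degenerate examples, have long been
expected to have bounded minimum distance. We prove this in all Grassmann
graphs, where we obtain the bound $5$, and in the Johnson graphs $J(v,k)$
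with $k/v$ bounded away from $1/2$. For instance, in $J(v,k)$ the minimum
distance is less than $1000$ if $k\leq 0.48v$, and is at most $9$ if
$k\leq v/50$. Nothing is assumed about the automorphism group or the covering
radius. We also prove that, if $v$ is large in terms of $k$, then the
completely regular codes in $J(v,k)$ with minimum distance at least $3$ are
precisely the Steiner systems $S(k-2,k,v)$. The case of Johnson graphs with
$v$ close to $2k$ remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Completely regular codes were introduced by Delsarte \cite{Del73} in 1973 as
a generalisation of perfect codes, and he asked which of them exist in the
Johnson graphs. Very few are known that correct more than one error. For
binary Hamming graphs it is conjectured that a completely regular code with
more than two codewords has minimum distance at most $8$; this goes back to
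Neumaier \cite{Neu}, and its history is described in \cite{BRZ,LP}. In Johnson
graphs we know of no example with more than two codewords and minimum distance
greater than $4$.

Most progress in Johnson graphs has come from adding a hypothesis. Godsil and
Praeger \cite{GP} assumed complete transitivity, and Liebler and Praeger
\cite{LP} replaced complete regularity by neighbour-transitivity. Meyerowitz
\cite{Mey} and Martin \cite{Mar94} treated codes of strength $0$ and $1$, and
Martin \cite{Mar98} found necessary conditions which determine the completely
regular symmetric designs and Steiner $2$-designs. For perfect codes, Roos
\cite{Roos} showed that $v$ must be close to $2k$, and Etzion, Zhang and Zhong
\cite{EZZ} (see also \cite{ZZ}) have now proved that only trivial ones exist.
In Grassmann graphs this was proved by Chihara \cite{Chi}. A perfect code has
its parameters determined by $v$, $k$ and the minimum distance, whereas a
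general completely regular code has an unbounded number of further parameters.

In this paper we bound the minimum distance using complete regularity alone.
As far as we know, no bound independent of $k$ was previously available for
any fixed ratio $v/k$, in either family of graphs.

\subsection{Johnson graphs, Grassmann graphs and their codes}

The vertices of the \emph{Johnson graph} $J(v,k)$ are the $k$-subsets of a
$v$-set, two being adjacent if they share $k-1$ points. The vertices of the
\emph{Grassmann graph} $J_q(v,k)$ are the $k$-subspaces of $\mathbb{F}_q^v$,
two being adjacent if they meet in a $(k-1)$-subspace. By complementation or
duality we may assume that $k\leq v/2$, and we do so throughout.

By a \emph{code} we mean a set $\Ga$ of at least two vertices, called
\emph{codewords}. Its \emph{minimum distance} $\de$ is the least graph distance
between distinct codewords, so $\de\leq k$. Let $\Ga_i$ be the set of vertices
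at distance $i$ from $\Ga$. The code is \emph{completely regular} if the number
of vertices of $\Ga_j$ adjacent to a vertex of $\Ga_i$ depends only on $i$
and $j$.

\subsection{Results and questions}

Our main result says that a large minimum distance can occur in $J(v,k)$ only
if $k/v$ is very close to $1/2$.

\begin{theorem}\label{thm-johnson}
Let $\Ga$ be a completely regular code in $J(v,k)$ with minimum distance $\de$.
Then either
\[
\de<33\,\frac{v+2}{v-2k+2},
\]
or $\de<1000$ and $v<10^6$. In particular, $\de<1000$ whenever $k\leq0.48v$.
\end{theorem}

Thus, with finitely many exceptions, $k/v>\frac12-\frac{33}{2\de}$. For
comparison, the bound of Roos gives $k/v>\frac12-\frac1{2\de}$ for perfect
codes. When $v/k$ is larger we can say more, and eventually we obtain a
complete characterisation.

\begin{theorem}\label{thm-large}
Let $\Ga$ be a completely regular code in $J(v,k)$ with minimum distance $\de$,
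where $v\geq50k$. Then the following hold.
\begin{enumerate}
\item[(a)] $\de\leq9$.
\item[(b)] If $v\geq4k^2$, then $\de\leq3$.
\item[(c)] If $v$ is sufficiently large in terms of $k$, and $\de\geq3$, then
$\Ga$ is a Steiner system $S(k-2,k,v)$.
\end{enumerate}
\end{theorem}

All these Steiner systems are completely regular (Example~\ref{ex-steiner}).
By Keevash's theorem \cite{Kee} they exist, for large $v$, whenever the usual
divisibility conditions hold. This answers Delsarte's question for
error-correcting codes with $k\geq3$ fixed and $v$ large:

\begin{center}
\emph{$J(v,k)$ contains a completely regular code with $\de\geq3$ if and only
if\\ $\binom{k-i}{2}$ divides $\binom{v-i}{k-2-i}$ for $0\leq i\leq k-3$.}
\end{center}

In Grassmann graphs we need no restriction on the parameters.

\begin{theorem}\label{thm-grassmann}
For all $v$, $k$ and all prime powers $q$, every completely regular code in
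$J_q(v,k)$ has minimum distance at most $5$. If $v\geq3k$, then it has minimum
distance at most $3$.
\end{theorem}

The bound $3$ in Theorems~\ref{thm-large} and~\ref{thm-grassmann} is attained.
We do not expect the other constants to be best possible. Our method gives no
absolute bound in Johnson graphs when $k/v$ tends to $1/2$, and it says nothing
about binary Hamming graphs.

\begin{problem}
Is the minimum distance bounded for completely regular codes in $J(v,k)$ with
more than two codewords and $0.48v<k\leq v/2$?
\end{problem}

\begin{problem}
Does any Grassmann graph contain a completely regular code with minimum
distance $4$ or $5$?
\end{problem}

\subsection{Remarks on the proofs}

(a)\quad Mogilnykh and Vorob'ev \cite{MV} showed that, if the least eigenvalue
of the graph is an eigenvalue of a completely regular code, then the shadow of
the code is again completely regular. The second half of the proof of
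Lemma~\ref{lem-descent} is their argument. The new point in
Section~\ref{sec-shadow} is that a large minimum distance \emph{forces} this
eigenvalue to occur, and continues to do so for many successive shadows. This
depends on the gap between the two least eigenvalues. For $J(v,k)$ the gap is
$v-2k+2$, which explains the form of Theorem~\ref{thm-johnson}.

\medskip\noindent
(b)\quad The codewords closest to a given codeword form a kind of design, a
fact much used for perfect codes (see \cite{Etz}). We show in
Section~\ref{sec-count} that regularity of the shadows makes them a design in
many different ways at once. The indices of these designs have ratios depending
only on the graph and on $\de$. In Sections~\ref{sec-grassmann}
and~\ref{sec-johnson} we prove that they cannot all be integers.

\section{Preliminaries and examples}\label{sec-prelim}

\subsection{Notation}

We treat the two families together, writing $J_1(v,k)=J(v,k)$ and $\kb=v-k$.
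If $q=1$, an \emph{element} is a subset $x$ of a $v$-set $\V$, its \emph{rank}
$|x|$ is its size, and $x+y$ means $x\cup y$. If $q>1$, an element is a
subspace of $\V=\mathbb{F}_q^v$, and its rank is its dimension. We put
$[n]=1+q+\dots+q^{n-1}$, and write $\gb{n}{i}$ for the Gaussian coefficient,
which is $\binom{n}{i}$ if $q=1$. If $y\subset x$ and $|x|=|y|+1$, we call $x$ a
\emph{cover} of $y$, and $y$ a \emph{face} of $x$. The function
\[
h(x,y)=|x|+|y|-2|x\cap y|
\]
is a metric on the set of all elements. On the set $P_r$ of elements of rank
$r$ it is twice the distance in $J_q(v,r)$.

Let $A_r$ be the adjacency matrix of $J_q(v,r)$. Define
$D_r:\mathbb{R}^{P_r}\to\mathbb{R}^{P_{r-1}}$ by letting $(D_rf)(y)$ be the sum
of $f$ over the covers of $y$. Then
\begin{equation}\label{eq-updown}
D_r^TD_r=A_r+[r]I,\qquad D_rD_r^T=A_{r-1}+[v-r+1]I.
\end{equation}
Let $1\leq r\leq v/2$. The eigenvalues of $A_r$, in decreasing order, are
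$q^{i+1}[r-i][v-r-i]-[i]$ for $0\leq i\leq r$
\cite[Theorems 9.1.2 and 9.3.3]{BCN}. Those of $D_r^TD_r$ are therefore
$q^i[r-i][v-r-i+1]$, and the least positive one is
\begin{equation}\label{eq-gap}
q^{r-1}[v-2r+2].
\end{equation}

\subsection{The defect of an element}\label{sub-defect}

From now on $\Ga$ is a completely regular code in $J_q(v,k)$ with minimum
distance $\de$. For an element $y$ of rank at most $k$, we define the
\emph{defect} of $y$ by
\[
\nu(y)=\min_{\ga\in\Ga}\,(|y|-|y\cap\ga|).
\]
The codewords attaining this minimum are those which minimise $h(y,\ga)$. We
say that they are \emph{nearest} to $y$, and denote their number by $p(y)$. By
the triangle inequality, if $h(y,\ga)\leq\de$ then $\ga$ is nearest to $y$, and
if $h(y,\ga)<\de$ then it is the only nearest codeword.

If $x$ is a cover of $y$, then $\nu(x)$ is $\nu(y)$ or $\nu(y)+1$. Every $y$ of
rank less than $k$ has a cover of defect $\nu(y)$: take one inside $y+\ga$,
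where $\ga$ is nearest to $y$. Every $x$ of positive defect has a face of
defect $\nu(x)-1$: take one containing $x\cap\ga$, where $\ga$ is nearest
to $x$.

Let $W_r$ be the space of real functions on $P_r$ that depend only on the
defect. On $P_k$ the defect is the distance from $\Ga$, so complete regularity
means that $A_kW_k\subseteq W_k$.

\subsection{Examples}

\begin{example}\label{ex-steiner}{\rm
Let $k\geq3$, and suppose that each element of rank $k-2$ lies in exactly one
codeword, so that the code is a Steiner system $S(k-2,k,v)$ or its
$q$-analogue. Then $\de=3$ and, being a $(k-2)$-design, the code has external
distance at most $2$ \cite{Del73,Del76}. A code with external distance $s$ and
$\de\geq2s-1$ is completely regular (\cite{Del73}, see also
\cite[Section 11.1]{BCN}), so this code is completely regular. For each $q$ and
$k$ such systems exist for infinitely many $v$ \cite{Kee,KSS}.}
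\end{example}

\begin{example}\label{ex-pair}{\rm
Two complementary $k$-sets form a completely regular code in $J(2k,k)$ with
$\de=k$. Here $(v+2)/(v-2k+2)=k+1$, so the inequality in
Theorem~\ref{thm-johnson} is tight up to the factor $33$.}
\end{example}

\section{Regularity of the shadows}\label{sec-shadow}

For $0\leq J\leq k$, we say that $\Ga$ is \emph{regular to depth $J$} if
\[
D_rW_r\subseteq W_{r-1}\quad\mbox{and}\quad D_r^TW_{r-1}\subseteq W_r
\qquad\mbox{for } k-J<r\leq k.
\]
In other words, for elements of ranks $k-J,\dots,k$, the numbers of covers and
faces of each defect (within these ranks) depend only on the rank and defect of
the element. The condition is vacuous for $J=0$. By (\ref{eq-updown}) and
complete regularity, it implies that $A_rW_r\subseteq W_r$ for
$k-J\leq r\leq k$.

\begin{lemma}\label{lem-nearest}
If $\Ga$ is regular to depth $J$ and $k-J\leq|y|\leq k$, then $p(y)$ depends
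only on $|y|$ and $\nu(y)$.
\end{lemma}

\begin{proof}
Let $z=\nu(y)$. If $|y|=k$, then by complete regularity the number of paths of
length $z$ from $y$ to $\Ga$ depends only on $z$. So does the number of these
paths ending at any one nearest codeword, and hence so does $p(y)$.

If $|y|<k$, we count pairs $(x,\ga)$, where $x$ is a cover of $y$ of defect $z$
and $\ga$ is nearest to $x$. These are exactly the pairs in which $\ga$ is
nearest to $y$ and $x$ is a cover of $y$ inside $y+\ga$. Hence
\begin{equation}\label{eq-nearest}
[k-|y|+z]\,p(y)=\sum p(x),
\end{equation}
where the sum is over the covers $x$ of $y$ of defect $z$. The result follows
by induction on $k-|y|$.
\end{proof}

\begin{lemma}\label{lem-descent}
Suppose that $\Ga$ is regular to depth $j<k$, and let $r=k-j$. If some
$g\in W_r$ satisfies
\[
\|D_rg\|^2<q^{r-1}[v-2r+2]\,\|g\|^2,
\]
then $\Ga$ is regular to depth $j+1$.
\end{lemma}

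\begin{proof}
The symmetric matrix $D_r^TD_r$ leaves $W_r$ invariant. By hypothesis its least
eigenvalue on $W_r$ is smaller than (\ref{eq-gap}), and so is zero. Thus
$D_rf=0$ for some non-zero $f\in W_r$.

Let $\rho$ be the largest defect in $P_r$. An element of $P_r$ of defect $z+1$
has a face of defect $z$, and this face has a cover of defect $z$. Hence all of
$0,\dots,\rho$ occur as defects in $P_r$ and, for each $z<\rho$, some element
of $P_{r-1}$ has covers of both defects $z$ and $z+1$. Let $f_z$ be the value of
$f$ at defect $z$. Since $D_rf=0$, each $f_{z+1}$ is a negative multiple of
$f_z$. So the $f_z$ are non-zero and alternate in sign.

Now let $y\in P_{r-1}$ have defect $z$, and let $n\geq1$ be its number of covers
of defect $z$. From $(D_rf)(y)=0$ we obtain $z<\rho$ and
\[
nf_z+([v-r+1]-n)f_{z+1}=0.
\]
Thus $n=n_z$ depends only on $z$, and $D_rW_r\subseteq W_{r-1}$.

Finally let $x\in P_r$ have defect $z\geq1$, and let $n'$ be its number of faces
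of defect $z-1$. Then $x$ is adjacent to exactly $n'n_{z-1}$ elements of defect
$z-1$. Since $A_rW_r\subseteq W_r$, the number $n'$ depends only on $z$. The
other faces of $x$ have defect $z$, and all faces of an element of defect $0$
have defect $0$. Hence $D_r^TW_{r-1}\subseteq W_r$.
\end{proof}

We shall choose $g$ to be supported close to the codewords, where both norms
can be computed with no further knowledge of $\Ga$.

\begin{proposition}\label{prop-depth}
Let $1\leq J\leq\de-1$. Then $\Ga$ is regular to depth $J$ in each of the
following cases.
\begin{enumerate}
\item[(a)] $q>1$;
\item[(b)] $q=1$ and $v\geq(J+2)k$;
\item[(c)] $q=1$ and $\de\geq(J+\sqrt J)\si$, where $\si=(v+2)/(v-2k+2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\leq j<J$, $r=k-j$ and $i=j+1$. By induction it is enough to find a
function $g$ as in Lemma~\ref{lem-descent}.

\medskip\noindent
{\bf Cases (a) and (b).}\quad Let $g$ be $1$ on the elements of $P_r$ of defect
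$0$, and $0$ elsewhere. Since $r-1>k-\de$, an element of $P_{r-1}$ lies in at
most one codeword. So $D_rg$ is $[i]$ on the elements of defect $0$, and is $0$
elsewhere. Therefore
\[
\|D_rg\|^2=|\Ga|\gb{k}{r-1}[i]^2=|\Ga|\gb{k}{r}[r][i]=[r][i]\,\|g\|^2.
\]
In case (a), $[r]<2q^{r-1}$ and $[v-2r+2]\geq[2i]>2[i]$. In case (b),
$ri\leq kJ<v-2r+2$. In both cases $g$ has the required property.

\medskip\noindent
{\bf Case (c).}\quad Let $Z=\lfloor(\de-i-1)/2\rfloor\geq0$, and let
$0\leq z\leq Z$. If $y\in P_{r-1}$ and $|y\setminus\ga|=z$ for a codeword $\ga$,
then $h(y,\ga)=i+2z<\de$. So $\ga$ is the only codeword nearest to $y$, and it
is also nearest to each cover of $y$. Hence $y$ has $i+z$ covers of defect $z$
and $\kb-z$ covers of defect $z+1$. Elements of $P_r$ of defect $z$ also have a
unique nearest codeword. Thus the numbers of elements of defect $z$ in $P_r$
and in $P_{r-1}$ are, respectively,
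\[
e_z=|\Ga|\binom{k}{j+z}\binom{\kb}{z}\qquad\mbox{and}\qquad
\frac{r-z}{i+z}\,e_z .
\]

Define $u_0=1$ and $u_{z+1}=-(i+z)u_z/(\kb-z)$. Let $g$ take the value
$(Z+1-z)u_z$ at defect $z\leq Z$, and the value $0$ at larger defects. Then
$D_rg$ vanishes at defects larger than $Z$, and at defect $z\leq Z$ it equals
\[
(i+z)(Z+1-z)u_z+(\kb-z)(Z-z)u_{z+1}=(i+z)u_z .
\]
Put $w_z=e_zu_z^2>0$, and let $\E$ denote the average over $0\leq z\leq Z$ with
weights $w_z$. We have shown that
\begin{equation}\label{eq-rayleigh}
\frac{\|D_rg\|^2}{\|g\|^2}=\frac{\E\big((r-z)(i+z)\big)}{\E\big((Z+1-z)^2\big)}.
\end{equation}

For $z<Z$ we have $(z+1)(\kb-z)w_{z+1}=(r-z)(i+z)w_z$. Summing over $z$ gives
$\E(z(\kb-z+1))\leq\E((r-z)(i+z))$. The terms in $z^2$ cancel, and
$\kb+1-r+i=v-2r+2$, so
\[
\E(z)\leq\be i,\qquad\mbox{where }\ \be=\frac{r}{v-2r+2}.
\]
Note that $2\be+1=(v+2)/(v-2r+2)\leq\si$. The numerator on the right of
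(\ref{eq-rayleigh}) is therefore at most
\[
r(i+\be i)=(v-2r+2)\,\be(1+\be)\,i<(v-2r+2)\,\si^2i/4 .
\]
On the other hand
\[
Z+1-\E(z)\geq\frac{\de-i}{2}-\be i\geq\frac{\de-\si i}{2}\geq\frac{\si\sqrt i}{2},
\]
so by convexity the denominator is at least $\si^2i/4$. Thus the quotient in
(\ref{eq-rayleigh}) is less than $v-2r+2$, as required.
\end{proof}

\section{Codewords at minimum distance}\label{sec-count}

Suppose that $\de\geq2$, and put $m=\lfloor\de/2\rfloor$. Fix a codeword $\ga$
for which the number $M$ of codewords at distance $\de$ from $\ga$ is positive.
For $0\leq z\leq m$, a \emph{midpoint of type $z$} is an element $y$ with
\[
|y\cap\ga|=k-\de+z\qquad\mbox{and}\qquad|y|=k-\de+2z .
\]
Such an element has $h(y,\ga)=\de$, so $\ga$ is nearest to $y$ and $\nu(y)=z$.
Let $\lam_z$ be the average of $p(y)-1$ over the midpoints of type $z$.

\begin{lemma}\label{lem-lambda}
Let $0\leq z\leq m$.
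\begin{enumerate}
\item[(a)] If $\ga',\ga''$ are distinct codewords nearest to a midpoint $y$,
then they are at distance $\de$, and
$\ga'\cap\ga''\subseteq y=(y\cap\ga')+(y\cap\ga'')$.
\item[(b)] $\displaystyle\lam_z\,q^{z(\de-z)}\gb{k}{\de-z}\gb{\kb}{z}=M\gb{\de}{z}^2$.
\item[(c)] If $\Ga$ is regular to depth $\de-2z$, then $\lam_z$ is a positive
integer, and $p(y)=\lam_z+1$ for every midpoint $y$ of type $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)\quad If $y$ has type $z$, then $y\cap\ga'$ and $y\cap\ga''$ both have rank
$k-\de+z$. Hence
\[
k-\de\geq|\ga'\cap\ga''|\geq|y\cap\ga'\cap\ga''|\geq2(k-\de+z)-|y|=k-\de .
\]
Equality holds throughout, and this gives the three assertions.

(b)\quad There are $q^{z(\de-z)}\gb{k}{\de-z}\gb{\kb}{z}$ midpoints of type $z$.
So the left side counts the pairs $(y,\ga')$ where $y$ is such a midpoint and
$\ga'\neq\ga$ is nearest to $y$. By (a), $\ga'$ is one of the $M$ codewords at
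distance $\de$ from $\ga$, and $y=\al+\al'$, where $\al$ and $\al'$ have rank
$k-\de+z$, contain $\ga\cap\ga'$, and lie in $\ga$ and $\ga'$ respectively.
Conversely, for each of the $\gb{\de}{z}^2$ such pairs $(\al,\al')$, the element
$\al+\al'$ has rank $k-\de+2z$, and meets $\ga$ in $\al$ and $\ga'$ in $\al'$.

(c)\quad This follows from (b) and Lemma~\ref{lem-nearest}.
\end{proof}

Put $X_z=\kb-z$ and $Y_z=k-\de+z+1$. Comparing Lemma~\ref{lem-lambda}(b) for $z$
and $z+1$, we may define positive rational numbers
\begin{equation}\label{eq-phi}
\ph_z=\frac{[\de-z]\,\lam_z}{q^{\de-z}\,[X_z]}
=\frac{[z+1]\,\lam_{z+1}}{q^{z+1}\,[Y_z]}\qquad(0\leq z\leq m-1).
\end{equation}
The two expressions will give us control of the denominator of $\ph_z$.
Eliminating $\lam_z$, we also have
\begin{equation}\label{eq-ratio}
\frac{\ph_z}{\ph_{z-1}}=\frac{[\de-z]}{q^{\de-z}}\cdot\frac{q^z}{[z]}\cdot
\frac{[Y_{z-1}]}{[X_z]}\qquad(1\leq z\leq m-1).
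\end{equation}

\begin{lemma}\label{lem-packing}
We have $\ph_0\leq1$. If $q=1$, then $\ph_z\leq1$ for $0\leq z\leq m-1$.
\end{lemma}

\begin{proof}
The codewords nearest to a midpoint of type $1$ meet it in distinct faces. So
$\lam_1\leq[k-\de+2]-1=q[Y_0]$, that is, $\ph_0\leq1$. Now let $q=1$ and let $y$
be a midpoint of type $z$. By Lemma~\ref{lem-lambda}(a), the sets
$\ga'\setminus y$, for $\ga'\neq\ga$ nearest to $y$, are pairwise disjoint
subsets of $\V\setminus(\ga\cup y)$. They have size $\de-z$, and
$\V\setminus(\ga\cup y)$ has size $X_z$. Hence $(\de-z)\lam_z\leq X_z$.
\end{proof}

\section{Grassmann graphs}\label{sec-grassmann}

\noindent
\emph{Proof of Theorem~\ref{thm-grassmann}.}\quad
Let $q>1$ and $\de\geq4$, and put $n=v-2k+\de\geq\de$. By
Proposition~\ref{prop-depth}(a), $\Ga$ is regular to depth $\de-1$, so
$\lam_1,\dots,\lam_m$ are positive integers. We use the inequalities
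$[a]<q^a/(q-1)$ and, for $a<b$, $[a]/[b]<q^{a-b}$. Since $X_z-Y_{z-1}=n-2z$, it
follows from (\ref{eq-ratio}) that
\begin{equation}\label{eq-decay}
\frac{\ph_z}{\ph_{z-1}}<\frac{q^{3z-n}}{(q-1)[z]}\qquad(1\leq z\leq m-1).
\end{equation}

Suppose that $\de\geq6$. By (\ref{eq-phi}), the denominator of $\ph_2$ divides
both $q^3[Y_2]$ and $q^{\de-2}[X_2]$. Now $[X_2]$ and $[Y_2]$ are coprime to
$q$, and their difference is $q^{Y_2}[n-5]$, where $n-5\geq1$. So the
denominator divides $q^3[n-5]$. Together with (\ref{eq-decay}) and
$\ph_0\leq1$, this gives
\[
(q-1)q^{2-n}<\frac{1}{q^3[n-5]}\leq\ph_2<\frac{q^{9-2n}}{(q-1)^2(q+1)} .
\]
Thus $(q-1)^3(q+1)<q^{7-n}\leq q$, a contradiction. Hence $\de\leq5$.

Finally, since $\lam_2\geq1$, we have
\[
(q^2-1)q^{-2-Y_1}<\frac{[2]}{q^2[Y_1]}\leq\ph_1<\frac{q^{3-n}}{q-1}.
\]
As $(q-1)(q^2-1)>q$, it follows that $n\leq Y_1+3$. That is,
$v\leq3k+5-2\de<3k$. So $\de\leq3$ whenever $v\geq3k$. \qed

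\section{Johnson graphs}\label{sec-johnson}

In this section $q=1$, and we put $N=v-\de+1$. The argument rests on the two
identities
\begin{equation}\label{eq-sums}
X_z+Y_z=N\qquad\mbox{and}\qquad X_z+Y_{z-1}=N-1 .
\end{equation}
We use them to bound $v$ above by a constant multiple of $\de^{4/3}$, and then
show that $v$ exceeds $\de^2/2$.

\subsection{An upper bound for the number of points}

The first lemma is a familiar device of Erd\H{o}s (see \cite{ES}).

\begin{lemma}\label{lem-gcd}
If $n$ is a positive integer and $a$ runs over $L$ consecutive positive
integers, then $\prod_a\gcd(a,n)$ divides $n\,(L-1)!$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime. At most $1+\lfloor(L-1)/\ell^e\rfloor$ of the integers
$a$ are divisible by $\ell^e$. Now sum over those $e\geq1$ for which $\ell^e$
divides $n$.
\end{proof}

\begin{proposition}\label{prop-upper}
Suppose that $1\leq L\leq m-1$ and that $\Ga$ is regular to depth $2L+3$. Then
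\[
\left(\frac{\kb}{v}\right)^{L}N^{L-3}\leq\big((L-1)!\big)^2
\prod_{z=m-L}^{m-1}(\de-z)\,\ph_{z-1}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-lambda}(c), $\lam_z$ is an integer for $m-L-1\leq z\leq m$.
Put $G_z=\gcd(X_z,N)$. By (\ref{eq-phi}) and (\ref{eq-sums}), $a_z:=G_z\ph_z$ is
a positive integer for $m-L-1\leq z\leq m-1$.

Let $m-L\leq z\leq m-1$. Then (\ref{eq-ratio}) reads
\[
z\,X_z\,a_z\,G_{z-1}=(\de-z)\,Y_{z-1}\,a_{z-1}\,G_z .
\]
Since $\gcd(X_z,Y_{z-1})=\gcd(X_z,N-1)$, we deduce that $X_z$ divides
$(\de-z)\,a_{z-1}\,G_z\gcd(X_z,N-1)$. As $N$ and $N-1$ are coprime, this gives
\[
X_z\leq(\de-z)\,\ph_{z-1}\,\gcd(X_{z-1},N)\,\gcd\big(X_z,N(N-1)\big).
\]
We multiply these $L$ inequalities. By Lemma~\ref{lem-gcd}, applied to $N$ and
to $N(N-1)$, the product of all the greatest common divisors is at most
$N^3((L-1)!)^2$. Finally $X_z\geq\kb N/v$, because
$zv\leq2z\kb\leq(\de-1)\kb$.
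\end{proof}

\subsection{A lower bound for the number of points}

The next argument is modelled on the standard proof of Tits' lower bound for
the number of points of a Steiner system.

\begin{lemma}\label{lem-lower}
Suppose that $8\leq\de<\kb$ and that $\Ga$ is regular to depth $7$. Then
$v\geq(\de+1)(\de+2)/2$.
\end{lemma}

\begin{proof}
By (\ref{eq-ratio}), the ratio
\[
\frac{\ph_z}{\ph_{z-1}}=\frac{\de-z}{\kb-z}\cdot\frac{k-\de+z}{z}
\]
is strictly decreasing in $z$. So $\ph_{m-3},\ph_{m-2},\ph_{m-1}$ are not all
equal to $1$, and by Lemma~\ref{lem-packing} one of them, say $\ph_z$, is less
than $1$. Lemma~\ref{lem-lambda}(c) applies to the midpoints of types $z$ and
$z+1$.

Let $y$ be a midpoint of type $z$. Since $(\de-z)\lam_z<X_z$, there is a point
$b\notin y$ lying in no codeword nearest to $y$. Put $x=y\cup\{b\}$. A codeword
$\ga'$ which is not nearest to $y$ has $h(y,\ga')\geq\de+2$, by parity. Hence
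$h(x,\ga')\geq\de+1$ for every codeword $\ga'$.

The symmetric difference $S=x\triangle\ga$ has size $\de+1$. For each $a\in S$,
the set $x\triangle\{a\}$ is a midpoint of type $z$ or $z+1$, so it has a
nearest codeword $\ga_a\neq\ga$. Then $S_a=x\triangle\ga_a$ has size $\de+1$ and
contains $a$. Distinct codewords differ in at least $2\de$ points, so any two of
the sets $S,S_a$ which arise from distinct codewords share at most one point.
In particular $S\cap S_a=\{a\}$, and the $\ga_a$ are therefore distinct. We now
have $\de+2$ sets of size $\de+1$, meeting pairwise in at most one point. Their
union has size at least $(\de+1)+\de+\dots+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-johnson}}

Suppose that $\de\geq33\si$, where $\si=(v+2)/(v-2k+2)>1$. Since
$27+\sqrt{27}<33$, the code is regular to depth $27$, by
Proposition~\ref{prop-depth}(c). Also $\de<\kb$, since otherwise $k=\kb=\de$ and
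$\si=\de+1$. So $N>\de^2/2$, by Lemma~\ref{lem-lower}.

We apply Proposition~\ref{prop-upper} with $L=12$. Here $\kb/v\geq1/2$, each
$\ph_{z-1}$ is at most $1$, and the twelve factors $\de-z$ have arithmetic mean
$\de-m+13/2\leq(\de+14)/2$. Hence
\begin{equation}\label{eq-final}
(\de^2/2)^9<N^9\leq(11!)^2(\de+14)^{12}.
\end{equation}
If $\de\geq1000$, this gives
\[
\de^6<2^9\,(11!)^2\,(1.014)^{12}<(8.2\times10^{17})\times1.19<10^{18},
\]
a contradiction. So $\de<1000$. Now (\ref{eq-final}) gives $N^9<2\times10^{51}$,
whence $N<6\times10^5$ and $v<10^6$.

Finally, if $k\leq0.48v$ then $\si\leq25$, and so $\de<1000$ in both cases of
the theorem. \qed

\subsection{Proof of Theorem~\ref{thm-large}(a) and (b)}

Let $v\geq50k$. Then $\de<1000$ by Theorem~\ref{thm-johnson}, and $\Ga$ is
regular to depth $\min\{9,\de-1\}$ by Proposition~\ref{prop-depth}(b).

\medskip\noindent
(a)\quad Suppose that $\de\geq10$, and put $t=m-4$, so that $1\leq t\leq495$.
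For $t\leq z\leq m-1$ we have $\de-z\leq t+9$ and
$Y_{z-1}/X_z\leq k/\kb\leq1/49$. So by (\ref{eq-ratio}),
$\ph_z\leq\eta\ph_{z-1}$, where $\eta=(t+9)/(49t)$. Since $\ph_{t-1}\leq1$, it
follows that $\ph_t\ph_{t+1}\ph_{t+2}\leq\eta^6$. Proposition~\ref{prop-upper}
with $L=3$ now gives
\[
\left(\frac{49}{50}\right)^3\leq4(t+9)^3\eta^6
=\frac{4}{49^6}\left(\frac{(t+9)^3}{t^2}\right)^3 .
\]
The function $(t+9)^3/t^2$ is convex, and is at most $1000$ at $t=1$ and at
$t=495$. So the right side is at most $4\times10^9/49^6<0.3$, a contradiction.

\medskip\noindent
(b)\quad Suppose that $4\leq\de\leq9$. Then $\lam_2\geq1$ and $\ph_0\leq1$, so
\[
\frac{2}{k-2}\leq\frac{2}{Y_1}\leq\ph_1\leq\frac{(\de-1)Y_0}{X_1}
\leq\frac{8(k-3)}{\kb-1}.
\]
Hence $v\leq4(k-2)(k-3)+k+1<4k^2$. \qed

\section{Johnson graphs with many points}\label{sec-steiner}

In this section we prove Theorem~\ref{thm-large}(c). Let $q=1$, let $v$ be
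sufficiently large in terms of $k$, and suppose that $\de\geq3$. Then $\de=3$ by
part (b), and $\Ga$ is regular to depth $2$.

Put $r=k-2$. We call an $r$-set \emph{marked} if it lies in a codeword; this
codeword is then unique. We must show that every $r$-set is marked. Call a set
\emph{plain} if no codeword contains $r+1$ of its points. If a plain set of size
at most $k$ contains a marked set, then its nearest codewords correspond
bijectively to its marked subsets. So by Lemma~\ref{lem-nearest} there are
constants $s$ and $s'$ such that each plain $(r+1)$-set has $0$ or $s$ marked
subsets, and each plain $k$-set has $0$ or $s'$. By Lemma~\ref{lem-lambda}(c),
$s=\lam_1+1\geq2$.

\begin{lemma}\label{lem-ramsey}
If a plain $k$-set $x$ contains a marked set, then there is a subset $F$ of $x$
of size $r+1-s$ such that the marked subsets of $x$ are precisely the
$r$-subsets of $x$ containing $F$.
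\end{lemma}

\begin{proof}
Fix a marked set $y$. Colour each subset $B$ of $\V\setminus y$ of size at most
$r+1$ by the family of those $\al\subseteq y$ for which $\al\cup B$ lies in a
codeword. By Ramsey's theorem there is a $(k+1)$-set $U\subseteq\V\setminus y$
such that the colour of each such $B\subseteq U$ depends only on $|B|$.

We claim that $y\cup U$ is plain. If not, then some $(r+1)$-set $\al\cup B$ lies
in a codeword, where $\al\subseteq y$ and $\emptyset\neq B\subseteq U$. The same
is then true of $\al\cup B'$ for all $B'\subseteq U$ with $|B'|=|B|$. Two of
these sets which share $r$ points lie in the same codeword. Hence one codeword
contains them all, and so contains $U$, which is impossible.

Choose a marked set $\al\cup B$, with $\al\subseteq y$, $B\subseteq U$ and
$i=|B|$ as large as possible. For $B'\subseteq U$, the marked subsets of
$\al\cup B'$ are precisely the unions of $\al$ with an $i$-subset of $B'$.
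Taking $|B'|=i+1$ and $|B'|=i+2$, we find that $s=i+1$ and $s'=\binom{s+1}{2}$.

Now consider the graph on $x$ whose edges are the complements in $x$ of the
marked subsets of $x$. Each vertex has valency $0$ or $s$, and there are
$\binom{s+1}{2}$ edges. So the graph consists of a complete graph on $s+1$
vertices together with a set $F$ of isolated vertices, as required.
\end{proof}

\begin{lemma}\label{lem-core}
Each marked set $y$ can be assigned a subset $F(y)$ of size $r+1-s$, called its
\emph{core}, so that every $r$-set containing $F(y)$ is marked and has core
$F(y)$.
\end{lemma}

\begin{proof}
Let $\ga$ be the codeword containing $y$. For $b\notin\ga$ the set $y\cup\{b\}$
is plain. Let $F_b$ be the intersection of its $s$ marked subsets, so that
$F_b\subseteq y$ and $|F_b|=r+1-s$. If $b'\notin\ga\cup\{b\}$ and
$y\cup\{b,b'\}$ is plain, then $F_b=F_{b'}$ by Lemma~\ref{lem-ramsey}. If it is
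not plain, then $b'$ lies in a codeword containing $(y\setminus\{a\})\cup\{b\}$
for some $a\in y$. For given $b$ this excludes at most $2r$ points $b'$. Since
$v$ is large, it follows that $F_b$ is independent of $b$. We define $F(y)$ to
be this set.

Let $a\in y\setminus F(y)$, $b\notin y$ and $y'=(y\setminus\{a\})\cup\{b\}$. Any
$r$-set containing $F(y)$ is reached from $y$ by steps of this kind, so it is
enough to show that $y'$ is marked and $F(y')=F(y)$. If $b\notin\ga$, then $y'$
is one of the $s$ marked subsets of the plain set $y\cup\{b\}=y'\cup\{a\}$, and
both cores equal the intersection of these subsets. If $b\in\ga$, choose
$b'\notin\ga$ and put $y''=(y\setminus\{a\})\cup\{b'\}$. By the case just
treated, $y''$ is marked with core $F(y)$. The codeword containing $y''$ does
not contain $b$, since otherwise it would share the $r$-set $y'$ with $\ga$. So
the same case applies to the step from $y''$ to $y'$.
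\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm-large}(c).}\quad
Let $F$ be a core. If $F$ is empty then every $r$-set is marked, as required. So
suppose that $F\neq\emptyset$. By Lemma~\ref{lem-core} no $r$-set contains two
cores, so distinct cores $F',F''$ satisfy $|F'\setminus F''|\geq s$.

\medskip\noindent
{\bf Case $s\geq3$.}\quad Every $r$-set containing $F$ is marked, so $F$ lies in
exactly $\binom{v-|F|}{s-1}/\binom{s+1}{2}$ codewords. For each such codeword
$\ga$, choose $a\in F$ and $b\in\ga\setminus F$, and let $F'$ be the core of
$\ga\setminus\{a,b\}$. Then $F'\neq F$, and $F'\setminus F$ lies in the $s$-set
$\ga\setminus(F\cup\{b\})$. So $|F'\setminus F|=s$, and $F'$ determines $\ga$
because $|F\cup F'|=r+1$. If two distinct such cores $F',F''$ meet $F$ in the
same set, then $F'\setminus F$ and $F''\setminus F$ are disjoint. Hence $F$ lies
in at most $2^kv$ codewords. As $s-1\geq2$, this is a contradiction for
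large $v$.

\medskip\noindent
{\bf Case $s=2$.}\quad Here $|F|=k-3>0$. Let $n$ be the number of covers of
defect $1$ of an $r$-set of defect $1$; this is a constant, since $\Ga$ is
regular to depth $2$. Let $x$ be a midpoint of type $1$, so that $x$ is an
$(r+1)$-set of defect $1$. We count in two ways the sets of defect $2$ adjacent
to $x$ in $J(v,r+1)$.

Two faces of $x$ are marked, and these have no covers of defect $2$. Each of the
other $k-3$ faces has defect $1$, and so has $v-r-n$ covers of defect $2$. The
count is therefore $(k-3)(v-r-n)$.

On the other hand, $x\cup\{b\}$ is plain unless $b$ lies in one of the two
codewords nearest to $x$. By Lemma~\ref{lem-lambda}(a) there are exactly four
such points $b\notin x$. For these, $x\cup\{b\}$ has defect $1$ and so has no
face of defect $2$. Each of the other $v-r-5$ covers of $x$ has exactly $k-3$
faces of defect $2$, by Lemma~\ref{lem-ramsey}. The count is therefore
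$(k-3)(v-r-5)$.

Thus $n=5$. For an $r$-set $y$ of defect $1$, equation (\ref{eq-nearest}) now
reads $3p(y)=ns=10$, which is impossible. This completes the proof of
Theorem~\ref{thm-large}. \qed

\end{document}
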